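\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ass}{Assumption}

\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\bN}{\mathbf N}
\newcommand{\cT}{\mathcal T}
\newcommand{\cN}{\mathcal N}
\newcommand{\bt}{\mathbf t}
\newcommand{\bm}{\mathbf m}
\newcommand{\sA}{\mathsf A}
\newcommand{\I}{\mathbf 1}
\newcommand{\vp}{\varphi}
\newcommand{\tvp}{\tilde\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}

\title{Convergence to the Brownian and stable trees\\
for ergodic critical branching Markov processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
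We study the genealogical tree of a critical branching Markov process with
non-local branching, in continuous or discrete time. If the spine is ergodic and
the effective variance is finite and non-zero then, from almost every starting
point, the tree conditioned to have large total length converges to the Brownian
continuum random tree in the Gromov-weak topology. No uniform bound or mixing
rate is needed. Conditioned on survival, the tree converges if and only if
Kolmogorov's estimate holds, and its height function then converges uniformly.
This happens when the mean semigroup mixes at rate $o(1/t)$, while a rate
$O(1/t)$ is not enough. We prove the corresponding results for stable trees under
a regular variation condition, which is necessary and sufficient when the spine is
Harris ergodic.
\end{abstract}

\section{Introduction}

\subsection{Branching Markov processes}

We use the framework of Horton and Powell \cite{HP}. Particles live in a Lusin
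space $E$ and move as independent copies of a Markov process, which may be killed.
A particle at $x$ branches at rate $\gamma(x)$ and is then replaced by children at
$x_1,\dots,x_N$. This configuration has law $\mathcal P_x$, with expectation
$\mathcal E_x$. The rate $\gamma$ need not be bounded. We also allow discrete
time. In that case each particle stays at its birthplace for one unit of time
before it branches, and we put $\gamma=1$ in all formulas.

Let $\PP_x$ be the law of the process started from one particle at $x$. Let
$\cN_t$ be the set of particles alive at time $t$, let $N_t=|\cN_t|$, and let
$X_v(t)$ be the position of $v\in\cN_t$. The mean semigroup, the length up to time
$t$ and the total length are
\[
\psi_t g(x)=\EE_x\sum_{v\in\cN_t}g(X_v(t)),\qquad L_t=\int_0^tN_s\,ds,\qquad L=L_\infty .
\]

\begin{ass}\label{A}\leavevmode
\begin{description}
\item[(FIN)] Under every $\PP_x$, lifetimes are positive, finitely many particles
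are born in each bounded time interval, and $\EE_x[L_t]<\infty$ for all $t$.
\item[(INV)] There are a measurable $\vp:E\to(0,\infty)$ and a probability measure
$\tvp$ such that, writing $\av g=\int g\,d\tvp$, we have $\av\vp=1$,
$\psi_t\vp=\vp$ and $\av{\psi_tg}=\av g$ for all $t\ge0$ and $g\ge0$.
\item[(MET)] If $f$ is bounded and $\psi_1[f\vp]=f\vp$ a.e., then $f$ is a.e.\ constant.
\item[(ND)] The effective variance
$\Sigma=\big\langle\gamma\,\mathcal E_\cdot\big[\sum_{i\ne j}\vp(x_i)\vp(x_j)\big]\big\rangle$
belongs to $(0,\infty]$.
\end{description}
\end{ass}

Here and below, ``a.e.'' and $L^1$ refer to $\tvp$. Condition (INV) expresses
criticality. The \emph{spine} is the Markov chain with kernel
$Pf=\psi_1[f\vp]/\vp$, and it has the stationary law $\pi=\vp\tvp$. Condition (MET)
says that this stationary chain is ergodic, and (ND) says that some branching takes
place. We do not assume that $\vp$ is bounded or that the process dies out.

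When we need a rate of mixing, we measure it by
\[
\Delta_t(x)=\sup_{0\le g\le1}\big|\psi_tg(x)-\av g\vp(x)\big|.
\]
The Perron--Frobenius assumption of \cite{HP} is the following strong form of (INV)
and (MET).
\begin{description}
\item[(PF)] Condition (INV) holds, $\vp$ is bounded, and
$\sup_x\Delta_t(x)/\vp(x)\to0$ exponentially fast.
\end{description}

Assumption \ref{A} covers much more than (PF). It holds for irreducible processes
with countably many types and summable eigenvectors, provided (FIN) and (ND) hold.
It also holds for a Galton--Watson process in a stationary ergodic environment
whose offspring laws have mean one and are not all trivial. There $E$ is the space
of environments and the spine is the shift, so $\Delta_t$ need not tend to zero.

\subsection{Main results}

Let $(T,d,\nu,\mathbf r)$ be the genealogical tree, with its distance, length
measure and root, and let $h$ be its depth-first height function
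(Section \ref{s:labels}). Given a mass scale $m_n$, where $n\ge1$ is real, set
\[
\cT_n=\Big(T,\frac dn,\frac\nu{m_n},\mathbf r\Big),\qquad
H^n_s=\frac{h_{m_ns}}n,\qquad \tau_n=\frac L{m_n}.
\]
For $\alpha\in(1,2]$, let $\bN_\alpha$ be the excursion measure of the height
process $H$ with branching mechanism $c\mapsto c^\alpha$. Write $\tau$ for the
duration of $H$ and $\cT_H$ for the tree that it codes. Under $\bN_2$, the path $H$
is a Brownian excursion of speed $2$ and $\cT_H$ is the Brownian continuum random
tree (CRT).

\begin{thm}\label{t:brown}
Suppose that Assumption \ref{A} holds with $\Sigma<\infty$, and let
$m_n=\Sigma n^2/2$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For a.e.\ $x$ we have $\PP_x(L>t)\sim\vp(x)\sqrt{2/(\pi\Sigma t)}$, with $\pi$
the usual constant. Moreover, for each $z>0$, the tree $\cT_n$ under
$\PP_x(\cdot\mid\tau_n>z)$ converges in law, for the Gromov-weak topology, to $\cT_H$
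under $\bN_2(\cdot\mid\tau>z)$.
\item For a.e.\ $x$ the following are equivalent. In \textup{(b)--(d)} the
convergence is in law, from $\PP_x(\cdot\mid N_n>0)$ to $\bN_2(\cdot\mid\sup H>1)$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\PP_x(N_n>0)\sim2\vp(x)/(\Sigma n)$.
\item $(\tau_n,H^n)\to(\tau,H)$, with the uniform norm on paths.
\item $\cT_n\to\cT_H$ for the Gromov--Hausdorff--Prokhorov topology.
\item $\cT_n\to\cT_H$ for the Gromov-weak topology.
\end{enumerate}
\item If $\av{\Delta_t}=o(1/t)$, then the conclusions of \textup{(i)} and all of
\textup{(a)--(d)} hold at every $x$ such that $\Delta_t(x)=o(1/t)$.
\end{enumerate}
\end{thm}

\begin{cor}\label{c:HP}
If \textup{(FIN)} and \textup{(PF)} hold and $0<\Sigma<\infty$, then
\textup{(a)--(d)} hold for every $x\in E$.
\end{cor}

The main theorem of \cite{HP} gives Gromov--Hausdorff-weak convergence under (PF)
and five further hypotheses. These are uniform bounds on $\gamma$ and
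$\mathcal E_x[N^2]$, c\`adl\`ag motion, almost sure extinction, an irreducibility
inequality for the offspring law, and a domain condition on $\vp^2$. The first gives
(FIN) and $\Sigma<\infty$, and the fourth gives $\Sigma>0$. Corollary \ref{c:HP}
shows that nothing more is needed, and it strengthens the conclusion to convergence
of the height function.

The two quantitative hypotheses of Theorem \ref{t:brown} are sharp.

\begin{prop}\label{p:sharp}
\textup{(i)} If Assumption \ref{A} holds with $\Sigma=\infty$, then
$\PP_x(L>t)=o(t^{-1/2})$ for a.e.\ $x$.

\textup{(ii)} There is a process satisfying Assumption \ref{A}, with bounded
$\gamma$, $N\le2$ and $\vp=1$, such that $\av{\Delta_t}=O(1/t)$ and
$\Delta_t(x)=O(1/t)$ for all $x$, but \textup{(a)--(d)} fail for a.e.\ $x$.
\end{prop}

Theorem \ref{t:brown} is a case of a result that allows infinite variance. Its only
extra hypothesis concerns the total length.
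\begin{description}
\item[(RV$_\alpha$)] There is a function $\rho$, regularly varying at infinity with
index $-1/\alpha$, such that $\PP_x(L>t)\sim\vp(x)\rho(t)$ for a.e.\ $x$.
\end{description}
Under this condition we choose a continuous $n\mapsto m_n$ and define $\lambda_n$ by
\begin{equation}\label{e:scales}
\Gamma(1-1/\alpha)\,m_n\,\rho(m_n)\sim n,\qquad \lambda_n=n/m_n .
\end{equation}
Then $\lambda_n$ is regularly varying with index $-1/(\alpha-1)$.

\begin{thm}\label{t:stable}
Let $\alpha\in(1,2]$, and suppose that Assumption \ref{A} and \textup{(RV$_\alpha$)}
hold. Then \textup{(i)--(iii)} of Theorem \ref{t:brown} hold with $m_n$ as in
\eqref{e:scales} and with the following changes. The measure $\bN_2$ becomes
$\bN_\alpha$, the tail in \textup{(i)} becomes $\vp(x)\rho(t)$, statement
\textup{(a)} becomes
\[
\PP_x(N_n>0)\sim(\alpha-1)^{-1/(\alpha-1)}\lambda_n\vp(x),
\]
and $o(1/t)$ becomes $o(\lambda_t)$ in \textup{(iii)}.
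\end{thm}

The last theorem says when (RV$_\alpha$) holds. For $g:E\to[0,1]$ and small $c>0$, let
\[
\sA[g](x)=\gamma(x)\,\mathcal E_x\Big[\sum_ig(x_i)-1+\prod_i(1-g(x_i))\Big],
\qquad \Psi(c)=\av{\sA[c\vp]},
\]
where $\Psi$ is used only when $\vp$ is bounded.

\begin{thm}\label{t:crit}
Let $\alpha\in(1,2]$ and suppose that Assumption \ref{A} holds.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Suppose that $\Delta_t(x)\to0$ for every $x$. Then the following are equivalent:
\begin{itemize}
\item \textup{(RV$_\alpha$)} holds;
\item for a set of $x$ of positive measure, $\PP_x(L>t)$ is regularly varying with
index $-1/\alpha$;
\item for a set of $x$ of positive measure and some continuous $m_n\to\infty$, the
tree $\cT_n$ under $\PP_x(\cdot\mid\tau_n>1)$ converges in law, for the Gromov-weak
topology, to $\cT_H$ under $\bN_\alpha(\cdot\mid\tau>1)$.
\end{itemize}
\item Suppose that \textup{(PF)} holds, that $\gamma$ and $\mathcal E_\cdot[N]$ are
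bounded, and that
\begin{equation}\label{e:UI}
\sup_x\sA[c\vp](x)/\vp(x)=o(c)\quad\text{as }c\to0.
\end{equation}
Then \textup{(RV$_\alpha$)} holds if and only if $\Psi$ is regularly varying at $0$
with index $\alpha$. In that case \textup{(a)--(d)} hold, with the stable limit, for
every $x$.
\end{enumerate}
\end{thm}

Condition \eqref{e:UI} holds if the offspring numbers are uniformly integrable and
either the branching is local or $\inf\vp>0$. It also follows from hypothesis (H5)
of \cite{CKM}. With $S=\sum_i\vp(x_i)$, the function $\Psi(c)$ differs by $O(c^2)$
from $\av{\gamma\mathcal E_\cdot[e^{-cS}-1+cS]}$. So for $\alpha<2$ the condition on
$\Psi$ says that $\av{\gamma\mathcal P_\cdot(S>t)}$ is regularly varying with index
$-\alpha$ \cite[Theorem 8.1.6]{BGT}. This is the usual domain of attraction condition.

\begin{rem}
With the mass scale $n^2$ used in \cite{HP}, the limiting excursion in Theorem
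\ref{t:brown} has speed $4/\Sigma$, in agreement with \cite{FR}. The constant
$\sigma^2(f)$ given in \cite{HP} is the speed of the depth-first martingale, which is
asymptotically $\Sigma/2$ times the height. For one type and binary branching at rate
$\gamma$, the two speeds are $4/\gamma$ and $\gamma$. Only the normalisation of mass
is affected.
\end{rem}

We do not record the positions of the particles in the limit, condition on an exact
size, or treat the boundary case $\alpha=1$.

\subsection{Literature}

The CRT limit for Galton--Watson trees is due to Aldous \cite{Aldous}, and the
stable case is in Duquesne and Le Gall \cite{DLG02}. Finitely many types were treated
by Miermont \cite{Miermont} and, with infinite variance, by Berzunza \cite{Berzunza}.
For countably many types, de Raph\'elis \cite{dR} proved convergence of the height
process assuming $\Sigma<\infty$ and tail conditions on the returns to a fixed type.
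His reduction to a single type needs an atom, which we do not have. Powell
\cite{Powell} treated branching diffusions in bounded domains, and Conchon-Kerjan,
Kious and Mailler \cite{CKKM} treated strictly critical trees in an i.i.d.\ environment.

For general type spaces the closest results are those of \cite{HP} and of
Foutel-Rodier \cite{FR}. The latter works in discrete time, with bounded $\vp$,
uniform convergence of the mean semigroup and moments of all orders. He proves
Gromov-vague convergence of the tree marked by the types, and he upgrades it to
Gromov--Hausdorff--Prokhorov convergence assuming a uniform Kolmogorov estimate.
Theorem \ref{t:brown}(ii) sharpens this link to an equivalence at a single point. In
\cite[Remark 1]{FR} he conjectures that $\Sigma<\infty$ should suffice, with $\vp$
possibly unbounded, and he expects stable genealogies to be generic otherwise. Theorem
\ref{t:brown}(i) proves the conjecture for the unmarked tree and a.e.\ starting point.
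Theorems \ref{t:stable} and \ref{t:crit}(i) give a criterion for the stable limits.

Under uniform Perron--Frobenius assumptions, Kolmogorov's estimate and Yaglom's limit
are proved in \cite{HKMPR} for finite variance and in \cite{HH,CKM} for infinite
variance. These works concern the population at a fixed time. The example in
Proposition \ref{p:sharp} lies at the threshold for long lifetimes studied by Vatutin
\cite{Vatutin}, which also appears in \cite{dR}.

Our proof uses neither a depth-first martingale nor moments of higher order. It
borrows three tools. The first is the filling scheme of Chacon and Ornstein \cite{CO},
which we use as a maximum principle for the non-linear equation solved by the Laplace
transform of $L$. The second is the description of a tree through Poissonian marks and
reduced subtrees \cite{DLG02,DW}. The third, used only for Theorem \ref{t:crit}(i), is
Nummelin's decomposition of a kernel by a minorisation \cite{Nummelin}.

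\paragraph{Outline of the paper.} Section \ref{s:prelim} collects preliminaries. In
Section \ref{s:length} we find the tail of $L$ when the variance is finite. In Section
\ref{s:good} we show that the tail of $L$ determines the non-linear semigroup on large
scales. Section \ref{s:trees} turns this into convergence of trees, and Section
\ref{s:mix} derives Kolmogorov's estimate from mixing. Section \ref{s:crit} proves
Theorem \ref{t:crit} and gives the example. Assumption \ref{A} is in force throughout.

\section{Preliminaries and existing results}\label{s:prelim}

\subsection{The non-linear semigroup}

For $g:E\to[0,\infty]$ and an integer $t\ge0$, put $z_v=g(X_v(t))\wedge1$ for
$v\in\cN_t$, and define
\[
V_tg(x)=\EE_x\Big[1-\prod_v(1-z_v)\Big],\qquad
A_tg(x)=\EE_x\Big[\sum_vz_v-1+\prod_v(1-z_v)\Big].
\]
We omit the index of $\psi_t$, $V_t$ and $A_t$ when $t=1$. Clearly
$V_tg+A_tg=\psi_t[g\wedge1]$, and the branching property gives $V_{t+s}=V_tV_s$. The
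partial derivatives of both integrands lie in $[0,1]$. Hence both operators are
monotone, and
\begin{equation}\label{e:lip}
V_tg\le V_tg'+\psi_t(g-g')^+,\qquad A_tg\le A_tg'+\psi_t(g-g')^+ .
\end{equation}
In particular $V_tg\le\psi_tg$. Set
\[
\ell(x)=\EE_x[L_1],\qquad b(x)=\EE_x\sum_{u\ne v\in\cN_1}\vp(X_u(1))\vp(X_v(1)).
\]
Then $\EE_\cdot[L_t]=\sum_{j<t}\psi_j\ell$ and $\av\ell=1$. In continuous time,
splitting each pair at the branching event that separates it gives
\[
b=\int_0^1\psi_s\Big[\gamma\,\mathcal E_\cdot\sum_{i\ne j}\vp(x_i)\vp(x_j)\Big]ds .
\]
Thus $\av b=\Sigma$, which is immediate in discrete time. The integrand of $A_t$ is at
most $\sum_vz_v$ and at most $\frac12\sum_{u\ne v}z_uz_v$. By dominated convergence and
Fatou's lemma we have, pointwise as $c\to0$,
\begin{equation}\label{e:A}
A_t[c\vp]=o(c),\qquad A[c\vp]\le\tfrac12c^2b,\qquad 2A[c\vp]/c^2\to b .
\end{equation}

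The two functions of interest are
\[
u_t(x)=\PP_x(N_t>0),\qquad w_\kappa(x)=\EE_x[1-e^{-\kappa L}].
\]
For integer $s$ we have $u_{t+s}=V_su_t$. If we place Poissonian marks on the tree at
rate $\kappa$ per unit length, then $w_\kappa$ is the probability that there is a mark,
and $V_tw_\kappa$ is the probability that there is one above height $t$. Therefore
\begin{equation}\label{e:w1}
V_tw_\kappa\le w_\kappa\le V_tw_\kappa+\kappa\sum_{j<t}\psi_j\ell .
\end{equation}
The branching property at time one gives the exact identity
\begin{equation}\label{e:w2}
w_\kappa=Vw_\kappa+\kappa\ell_\kappa,\qquad
\ell_\kappa:=\EE_\cdot\Big[\frac{1-e^{-\kappa L_1}}\kappa
\prod_{v\in\cN_1}\big(1-w_\kappa(X_v(1))\big)\Big]\le\ell .
\end{equation}
Note that $\ell_\kappa$ increases as $\kappa$ decreases.

We use Karamata's Tauberian theorem in the following form
\cite[Corollary 8.1.7]{BGT}. If $\alpha>1$ and $\rho$ is regularly varying with index
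$-1/\alpha$, then $\PP_x(L>t)\sim\rho(t)$ as $t\to\infty$ if and only if
$w_\kappa(x)\sim\Gamma(1-1/\alpha)\rho(1/\kappa)$ as $\kappa\to0$.

\subsection{Ergodic theory and the filling scheme}

Hopf's ergodic theorem for $P$ (see \cite{Krengel}) and (MET) give, for $f\in L^1$,
\begin{equation}\label{e:erg}
\frac1k\sum_{j<k}\psi_jf\longrightarrow\av f\vp\quad\text{a.e.\ and in }L^1 .
\end{equation}
If $p\in L^1$ satisfies $p\le\psi p$ a.e., or $p\ge\psi p$ a.e., then equality holds
a.e., because the integrals agree. By \eqref{e:erg}, $p$ is then a.e.\ a multiple of $\vp$.

\begin{lemma}[Filling scheme]\label{l:fill}
Let $f\in L^1$ be real-valued with $\av f<0$. There is a function
$\chi_f:E\to[0,\infty]$ with $\chi_f=(f+\psi\chi_f)^+$ and the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\chi_f<\infty$ a.e.
\item Almost everywhere, $\sum_{j<s}\psi_jf+\psi_s\chi_f\le\chi_f$ for all integers
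$s\ge0$, and $\psi_s\chi_f\le(|\av f|+o(1))\,s\,\vp$ as $s\to\infty$.
\item If $p\in L^1$ and $0\le p\le(f+\psi p)^+$ a.e., then $p\le\chi_f$ a.e.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\chi^0=0$ and $\chi^{k+1}=(f+\psi\chi^k)^+$. These functions are integrable and
increase to a solution $\chi=\chi_f$. Let $D=\{\chi=\infty\}$. Off $D$ we have
$\psi\chi<\infty$, so $\psi[\vp\I_D]\le\vp\I_D$, and $D$ is null or of full measure.
Next, $\chi^{k+1}\le f\I_{\{\chi^{k+1}>0\}}+\psi\chi^k$, and integrating gives
\[
0\le\av{\chi^{k+1}-\chi^k}\le\av{f\I_{\{\chi^{k+1}>0\}}}.
\]
If $D$ had full measure, the right side would tend to $\av f<0$. This proves (i). For
(ii), iterate $f+\psi\chi\le\chi$ and apply \eqref{e:erg}.

For (iii), the function $p'=(p-\chi)^+$ satisfies $p'\le\psi p'$ a.e., so $p'=\beta\vp$
a.e.\ for some $\beta\ge0$. If $\beta>0$, then $p>0$ a.e.\ and hence $p\le f+\psi p$
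a.e. Integrating contradicts $\av f<0$.
\end{proof}

We make two comments on null sets. We apply (iii) to functions that depend continuously
on a parameter $\kappa$. Using rational $\kappa$, we may take the exceptional set to be
independent of $\kappa$. Also, if $D$ is null, then for a.e.\ $x$ none of the measures
$\psi_j(x,\cdot)$, $j\in\mathbb N$, charges $D$. So a.e.\ inequalities may be
integrated against all of these measures.

\subsection{Height functions and metric measure spaces}\label{s:labels}

Order the children at each branching event by any rule determined at that event. The
depth-first exploration runs through the lifetimes of the particles at unit speed, in
lexicographic order. For $s<L$, let $h_s$ be the height (that is, the time in the
branching process) reached at exploration time $s$. Put $h_s=0$ for $s\ge L$. The
\emph{subtree} of $v\in\cN_t$ consists of the rest of the life of $v$ and the lives of
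all its descendants. It is explored during an interval of time. For integer $t$, given
the process up to time $t$, these subtrees are independent with laws $\PP_{X_v(t)}$.

A pair $(\tau,H)$ codes the rooted metric measure space obtained from the pseudometric
\[
H_s+H_{s'}-2\inf_{[s,s']}H,\qquad s\le s',
\]
and Lebesgue measure on $[0,\tau)$, by taking the quotient and completing. The pair
$(L,h)$ codes $T$, and $(\tau_n,H^n)$ codes $\cT_n$. Matching equal times gives a
correspondence of distortion at most $4\|H-H'\|$ between two coded spaces, where
$\|\cdot\|$ is the uniform norm. It also couples the two measures up to a mass
$|\tau-\tau'|$. The coding is therefore continuous for the
Gromov--Hausdorff--Prokhorov topology.

A \emph{polynomial} of degree $k$ is a functional
$\Phi=\EE\,\phi\big((d(y_i,y_j))_{0\le i,j\le k}\big)$ of a rooted metric measure space.
Here $\phi$ is bounded and continuous, $y_0$ is the root, and $y_1,\dots,y_k$ are
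independent samples from the normalised measure. For a non-zero limit, Gromov-weak
convergence means convergence of the total mass and of all polynomials. On spaces of
mass one the polynomials form an algebra that generates the topology, so convergence of
their expectations implies convergence in law \cite[Section 2]{Lohr}.

\subsection{Stable trees}

Fix $\alpha\in(1,2]$ and write $\bN=\bN_\alpha$. For $c\in(0,\infty]$, let
\[
v_t(c)=\big(c^{1-\alpha}+(\alpha-1)t\big)^{-1/(\alpha-1)},
\]
and let $v_t(0)=0$. This is the flow of $v'=-v^\alpha$. We use the following facts from
\cite[Chapter 1]{DLG02} and \cite[Sections 3 and 4]{DLG05}.
\begin{description}
\item[(S1)] The path $H$ is continuous, $\bN[1-e^{-\theta\tau}]=\theta^{1/\alpha}$ and
$\bN(\sup H>t)=v_t(\infty)$.
\item[(S2)] For $t>0$ there is a local time $Z_t$ with $\bN[1-e^{-cZ_t}]=v_t(c)$. Given
$Z_t>0$, the excursions of $H$ above level $t$, in their natural order, form a Poisson
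process on $[0,Z_t]$ with intensity $dz\otimes\bN$. Up to a null set, $Z_t>0$ exactly
when $\sup H>t$.
\item[(S3)] The mass measure of $\cT_H$ has no atoms, is carried by the leaves, and does
not charge a fixed level. In particular $\inf_{[s,s']}H<H_s\wedge H_{s'}$ for almost all
$s<s'$ in $[0,\tau]$.
\end{description}

\section{Convergence to the Brownian and stable trees}

\subsection{The total length}\label{s:length}

\begin{prop}\label{p:length}
For a.e.\ $x$ we have $\kappa^{-1/2}w_\kappa(x)\to\vp(x)\sqrt{2/\Sigma}$ as
$\kappa\to0$. The limit is zero if $\Sigma=\infty$. In particular the process dies out
from a.e.\ $x$, and $\av{\ell_\kappa}\uparrow1$.
\end{prop}

\begin{proof}
Write $w=w_\kappa$ and $c=K\sqrt\kappa$, for a constant $K>0$. By \eqref{e:w2},
\[
w-c\vp=\psi[w-c\vp]-Aw+\kappa\ell_\kappa\quad\text{a.e.}
\]
Comparing $Aw$ with $A[c\vp]$ by \eqref{e:lip}, in each direction, gives
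\begin{align}
w-c\vp&\le\psi(w-c\vp)^+-A[c\vp]+\kappa\ell,\label{e:up}\\
c\vp-w&\le\psi(c\vp-w)^++A[c\vp]-\kappa\ell_\kappa.\label{e:low}
\end{align}

Suppose that $K^2\Sigma>2$. The functions
$b_\eps=\inf_{0<c\le\eps}2A[c\vp]/c^2$ are at most $2\vp/\eps$, and by \eqref{e:A} they
increase to $b$ as $\eps\downarrow0$. So $f=\ell-K^2b_\eps/2$ has $\av f<0$ for some
$\eps$. When $c\le\eps$, \eqref{e:up} shows that $p=(w-c\vp)^+/\kappa$ satisfies
$p\le(f+\psi p)^+$. By Lemma \ref{l:fill},
\[
w_\kappa\le K\sqrt\kappa\,\vp+\kappa\chi_f\quad\text{a.e.}
\]
This is the upper bound. It shows that $L<\infty$ almost surely from a.e.\ $x$, so the
process dies out and $\ell_\kappa\uparrow\ell$ a.e.

Suppose now that $K^2\Sigma<2$. Choose $\kappa_0$ so that $f=K^2b/2-\ell_{\kappa_0}$
has $\av f<0$, and set $f=0$ on the null set where $b=\infty$. For
$\kappa\le\kappa_0$, \eqref{e:low} and \eqref{e:A} show that $p=(c\vp-w)^+/\kappa$
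satisfies $p\le(f+\psi p)^+$ a.e. Hence $w_\kappa\ge K\sqrt\kappa\,\vp-\kappa\chi_f$
a.e., which is the lower bound.
\end{proof}

If $\Sigma<\infty$, the Tauberian theorem gives (RV$_2$) with the tail stated in Theorem
\ref{t:brown}(i), and $m_n=\Sigma n^2/2$ satisfies \eqref{e:scales}. So Theorem
\ref{t:brown} and Corollary \ref{c:HP} follow from Theorem \ref{t:stable}. If
$\Sigma=\infty$, the bound $\PP_x(L>t)\le w_{1/t}(x)/(1-e^{-1})$ gives Proposition
\ref{p:sharp}(i).

\subsection{From the total length to the non-linear semigroup}\label{s:good}

We assume (RV$_\alpha$) for the rest of this section. Fix $x\in E$. For functions $g_n$
on $E$ and a constant $c$, write $g_n\lesssim c$ if
\[
\psi_{s_n}(g_n-c\lambda_n\vp)^+(x)=o(\lambda_n)
\]
both for $s_n\equiv0$ and for all integers $s_n$ with $s_n/n\to s\in(0,\infty)$. Define
$g_n\gtrsim c$ in the same way with the negative part, and write $g_n\approx c$ when
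both hold. These relations are additive and pass to limits in $c$. They are also
preserved when we apply $\psi_{t_n}$, for integers $t_n$ with $t_n/n\to t>0$.

We call $x$ \emph{good} if the following two properties hold.
\begin{description}
\item[(G1)] $w_{\theta/m_n}\approx\theta^{1/\alpha}$ for every $\theta>0$.
\item[(G2)] If $g_n:E\to[0,1]$ satisfy $g_n\approx c$, and $t_n$ are integers with
$t_n/n\to t>0$, then $V_{t_n}g_n\approx v_t(c)$.
\end{description}
Since $w_\kappa\le1$, property (G1) with $\theta=c^\alpha$ implies that
\begin{equation}\label{e:trunc}
(c\lambda_n\vp-1)^+\approx0\qquad\text{for every }c>0 .
\end{equation}

\begin{prop}\label{p:good}
Almost every $x$ is good.
\end{prop}

\begin{proof}
Let $\hat\rho$ be a continuous function with
$\hat\rho(\kappa)\sim\Gamma(1-1/\alpha)\rho(1/\kappa)$. Then
$w_\kappa\sim\hat\rho(\kappa)\vp$ a.e., and
$\hat\rho(\theta/m_n)\sim\theta^{1/\alpha}\lambda_n$.

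Let $\eta\in\{\frac12,\frac13,\dots\}$. By Egorov's theorem there is a set $F$ with
$\av{(\ell+\vp)\I_{F^c}}<\eta/2$ on which $w_\kappa/(\hat\rho(\kappa)\vp)\to1$
uniformly. Choose $\kappa_0$ with $\av{\ell_{\kappa_0}}>1-\eta$, and put
\[
f_1=\ell\I_{F^c}-\eta\vp\I_F,\qquad f_2=\ell-(1+\eta)\vp,\qquad
f_3=(1-\eta)\vp-\ell_{\kappa_0}.
\]
Each $\av{f_i}$ lies in $[-\eta,0)$. Let $\chi_i=\chi_{f_i}$. Only countably many
functions are involved, so we may fix $x$ outside all the resulting null sets. Write
$\kappa=\theta/m_n=\theta\lambda_n/n$ and $w=w_\kappa$. By Lemma \ref{l:fill}(ii),
\begin{equation}\label{e:chi}
\kappa\,\psi_{s_n}\chi_i(x)\le(\theta s\eta+o(1))\lambda_n\vp(x)
\end{equation}
if $s_n\equiv s=0$ or $s_n/n\to s>0$. Terms of the form $\kappa\chi_i$ thus disappear
when we let $\eta\to0$.

\medskip\noindent\emph{Proof of \textup{(G1)}.} For small $\kappa$, the function
$p=(w-(1+\eta)\hat\rho(\kappa)\vp)^+/\kappa$ vanishes on $F$. By \eqref{e:w1} it
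satisfies $p\le\ell+\psi p$. Hence $p\le(f_1+\psi p)^+$, and Lemma \ref{l:fill}(iii)
gives
\[
w\le(1+\eta)\hat\rho(\kappa)\vp+\kappa\chi_1\quad\text{a.e.}
\]
By \eqref{e:chi}, $w\lesssim\theta^{1/\alpha}$.

Given this, the bound $w\gtrsim\theta^{1/\alpha}$ follows once we show that
$\liminf\psi_{s_n}w(x)/\lambda_n\ge\theta^{1/\alpha}\vp(x)$. For $s_n\equiv0$ this is
(RV$_\alpha$). Let $s_n/n\to s>\eta$. For $j\le s_n$, \eqref{e:w1} gives
\[
\psi_{s_n}w(x)\ge\psi_jw(x)-\kappa\sum_{j\le i<s_n}\psi_i\ell(x).
\]
Use $w\ge(1-\eta)\hat\rho(\kappa)\vp\I_F$, average over $j\in[s_n-\eta n,s_n]$, and
apply \eqref{e:erg} to $\vp\I_F$ and to $\ell$. The lower limit is at least
$((1-\eta)^2\theta^{1/\alpha}-\theta\eta)\vp(x)$. Now let $\eta\to0$.

\medskip\noindent\emph{Proof of \textup{(G2)}.} The case $c=0$ follows from
$V_tg\le\psi_tg$. Let $c>0$ and $\theta=c^\alpha$, so that $w\approx c$. Let $d_n$ be
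integers with $d_n/n\to\delta>0$, so that $\kappa d_n\sim\delta c^\alpha\lambda_n$. We
claim that
\begin{equation}\label{e:euler}
g_n\gtrsim c\ \Rightarrow\ V_{d_n}g_n\gtrsim c-\delta c^\alpha,
\qquad
g_n\lesssim c+\delta c^\alpha\ \Rightarrow\ V_{d_n}g_n\lesssim c .
\end{equation}
By \eqref{e:w1}, \eqref{e:lip} and Lemma \ref{l:fill}(ii) for $f_2$, we have a.e.
\[
w\le V_{d_n}g_n+\psi_{d_n}(w-g_n)^++\kappa(1+\eta)d_n\vp+\kappa\chi_2 .
\]
Letting $\eta\to0$ proves the first implication.

For the second, let $\kappa\le\kappa_0$ and set
\[
G_j=w+\kappa(1-\eta)(d_n-j)\vp+\kappa\chi_3,\qquad 0\le j\le d_n .
\]
By \eqref{e:lip} and \eqref{e:w2}, for $j<d_n$,
\begin{align*}
VG_j&\le w-\kappa\ell_\kappa+\kappa(1-\eta)(d_n-j)\vp+\kappa\psi\chi_3\\
&\le w+\kappa(1-\eta)(d_n-j-1)\vp+\kappa(f_3+\psi\chi_3)\le G_{j+1}.
\end{align*}
Thus $V_{d_n}G_0\le w+\kappa\chi_3$, and so
\[
V_{d_n}g_n\le w+\kappa\chi_3+\psi_{d_n}(g_n-G_0)^+ .
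\]
If $g_n\lesssim c+\delta c^\alpha$, then $(g_n-G_0)^+\lesssim\eta\delta c^\alpha$.
Letting $\eta\to0$ proves the second implication.

Finally, split $t_n$ into $k$ integers, each asymptotic to $nt/k$, and apply
\eqref{e:euler} $k$ times. This bounds $V_{t_n}g_n$ from below by the explicit Euler
scheme for $v'=-v^\alpha$ with step $t/k$, and from above by the implicit one. Both
schemes converge to $v_t(c)$ as $k\to\infty$.
\end{proof}

\subsection{Proof of Theorem \ref{t:stable}(i) and (ii)}\label{s:trees}

We prove both parts at every good point $x$. By (G1), $L<\infty$ almost surely under
$\PP_x$.

\medskip\noindent{\bf Outline of the proof.} In Step 1 we show that the plane tree
spanned by Poissonian marks converges. Step 2 deduces Gromov-weak convergence. In Step 3
we show that Kolmogorov's estimate excludes long unmarked branches, which gives uniform
convergence of the height function.

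\subsubsection*{Step 1.}

Fix $\theta>0$. Given a pair $(\tau,H)$, let $\sigma_1<\dots<\sigma_M$ be the points of
a Poisson process of rate $\theta$ on $[0,\tau)$. For $(\tau_n,H^n)$ these are marks at
rate $\theta/m_n$ on $T$. On the event $\{M\ge1\}$ define
\[
\bm=\Big(H_{\sigma_1},\ \inf_{[\sigma_1,\sigma_2]}H,\ H_{\sigma_2},\ \dots,\
\inf_{[\sigma_{M-1},\sigma_M]}H,\ H_{\sigma_M}\Big)
\in\bigsqcup_{k\ge1}\mathbb R^{2k-1}.
\]

\begin{prop}\label{p:marks}
The finite measures $\lambda_n^{-1}\PP_x(\bm\in\cdot\,,M\ge1)$ converge weakly to
$\vp(x)\bN(\bm\in\cdot\,,M\ge1)$.
\end{prop}

\begin{proof}
Write $w=w_{\theta/m_n}$ and $q=\theta^{1/\alpha}$. Fix $\delta>0$ and let
$d_n=\lfloor\delta n\rfloor$. On $\{M\ge1\}$, let $\bt^\delta$ be the plane tree whose
generation $k$ consists of the particles alive at time $kd_n$ whose subtree contains a
mark. Under $\bN$, define $\bt^\delta$ in the same way from the excursions above the
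levels $k\delta$. We first show that, for every finite plane tree $\bt$,
\begin{equation}\label{e:skel}
\PP_\cdot(\bt^\delta=\bt)\approx\bN(\bt^\delta=\bt).
\end{equation}

Let $J$ be the size of the first generation of $\bt^\delta$, with $J=0$ if $M=0$. For
$z\in(0,1]$, (G1), (G2) and (S2) give
\[
\EE_\cdot[1-(1-z)^J]=V_{d_n}[zw]\approx v_\delta(zq)=\bN[1-(1-z)^J].
\]
By the Stone--Weierstrass theorem, the functions $j\mapsto1-(1-z)^j$ span a dense
subspace of $C(\{1,2,\dots,\infty\})$. So for $k\ge1$ and $\eps>0$, the indicator
$\I_{\{J=k\}}$ is within $\eps\I_{\{J\ge1\}}$ of a linear combination of these
functions of $J$. Hence $\PP_\cdot(J=k)\approx\bN(J=k)$.

We prove \eqref{e:skel} by induction on the height of $\bt$. If $\bt$ has one vertex,
the left side is $w-V_{d_n}w\approx q-v_\delta(q)$, as required. Otherwise let
$\bt_1,\dots,\bt_k$ be the trees attached to its root. Put
$g_j=\PP_\cdot(\bt^\delta=\bt_j)$ and $p_j=\bN(\bt^\delta=\bt_j)/q$. By induction,
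$|g_j-p_jw|\approx0$. The branching property gives
\[
\PP_\cdot(\bt^\delta=\bt)=\EE_\cdot\sum_{v_1<\dots<v_k}\ \prod_{j=1}^kg_j(X_{v_j})
\prod_{v\notin\{v_1,\dots,v_k\}}(1-w(X_v)),
\]
where the particles belong to $\cN_{d_n}$ and their positions are taken at time $d_n$.

Replace $g_j$ by $p_jw$, one index at a time. Both functions are at most $w$, so for
fixed $v_j$ the sum over the other particles is bounded by a probability. Each
replacement therefore costs at most $\psi_{d_n}|g_j-p_jw|\approx0$. After all the
replacements the expression equals $\PP_\cdot(J=k)\prod_jp_j$. By (S2),
$\bN(J=k)\prod_jp_j=\bN(\bt^\delta=\bt)$. This proves \eqref{e:skel}.

The total masses converge by (G1), and $\bt^\delta$ is finite under $\bN$. By Scheff\'e's
lemma, $\lambda_n^{-1}\PP_x(\bt^\delta\in\cdot)\to\vp(x)\bN(\bt^\delta\in\cdot)$ in total
variation.

Let $M^\delta$ be the number of leaves of $\bt^\delta$, with $M^\delta=0$ if $M=0$. The
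subtrees of different leaves are disjoint and each contains a mark, so $M^\delta\le M$.
On $\{M^\delta=M\}$ the leaves correspond to the marks, in order. The vector $\bm$ is
then within $\delta$, in each coordinate, of $d_n/n$ times the vector of heights of the
successive leaves and branch points of $\bt^\delta$. The same is true under $\bN$, with
$\delta$ in place of $d_n/n$, and there $M^\delta=M$ for all small $\delta$ by (S3).

It remains to show that $\{M^\delta<M\}$ is negligible. We have
$\EE_x[1-z^M]=w_{(1-z)\theta/m_n}(x)$ for $z\in[0,1)$. By (G1) and (S1), the measures
$\lambda_n^{-1}\PP_x(M\in\cdot\,,M\ge1)$ converge to their analogue under $\vp(x)\bN$,
and in particular they are tight. For each $M_0$ we have
$\I_{\{M^\delta<M\le M_0\}}\le2^{M_0}(2^{-M^\delta}-2^{-M})$, so
\[
\limsup_n\lambda_n^{-1}\PP_x(M^\delta<M\le M_0)\le
2^{M_0}\vp(x)\,\bN\big[2^{-M^\delta}-2^{-M}\big].
\]
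The right side tends to zero with $\delta$. Let $\delta\to0$ and then $M_0\to\infty$.
\end{proof}

\subsubsection*{Step 2.}

By (G1) and the Tauberian theorem, $\PP_x(L>t)\sim\vp(x)\rho(t)$. Together with (S1) this
gives
\begin{equation}\label{e:tail}
\lambda_n^{-1}\PP_x(\tau_n>z)\to\vp(x)\bN(\tau>z),\qquad z>0 .
\end{equation}
The distances between the root and the marks are continuous functions of $\bm$. Given
$M=k$, the marks are $k$ independent uniform points, up to their order. So Proposition
\ref{p:marks} shows that, for every polynomial $\Phi\ge0$ of degree $k$ and every
$\theta>0$,
\[
\lambda_n^{-1}\EE_x\big[\tau_n^ke^{-\theta\tau_n}\Phi(\cT_n)\big]\to
\vp(x)\bN\big[\tau^ke^{-\theta\tau}\Phi(\cT_H)\big].
\]
By the continuity theorem for Laplace transforms and \eqref{e:tail},
\[
\lambda_n^{-1}\EE_x[\Phi(\cT_n);\tau_n\in I]\to\vp(x)\bN[\Phi(\cT_H);\tau\in I]
\]
for every interval $I$ bounded away from zero. Conditionally on $\tau_n\in I$, the
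normalised space therefore converges in law. Since $I$ is arbitrary, it converges jointly
with the mass. This proves Theorem \ref{t:stable}(i).

\subsubsection*{Step 3.}

The implications (b)$\Rightarrow$(c)$\Rightarrow$(d) follow from Section \ref{s:labels}.

To prove (d)$\Rightarrow$(a), let $G=1-\exp(-\nu\{y:d(\mathbf r,y)>1\})$. This functional
is bounded, and by (S3) it is Gromov-weak continuous at $\bN$-almost every tree. Also
$G(\cT_n)=0$ when $N_n=0$. The mean $\EE_x[G(\cT_n)]$ lies between
$V_{\lceil n\rceil}w_{1/m_n}(x)$ and $V_{\lfloor n\rfloor}w_{1/m_n}(x)$, so it is
asymptotic to $\lambda_n\vp(x)v_1(1)$. On the other hand $\bN[G]=v_1(1)$ by (S2), so (d)
gives
\[
\EE_x[G(\cT_n)]/\PP_x(N_n>0)\to v_1(1)/v_1(\infty).
\]
Hence $\PP_x(N_n>0)\sim\lambda_n\vp(x)v_1(\infty)$, which is (a).

Now assume (a). By regular variation,
\begin{equation}\label{e:K}
\lambda_n^{-1}u_{t_n}(x)\to\vp(x)v_t(\infty)\qquad\text{whenever }t_n/n\to t>0 .
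\end{equation}
For events depending on $n$, write $I(B)=\limsup_n\lambda_n^{-1}\PP_x(B)$. Fix $\eps>0$
and let $d_n=\lfloor\eps n\rfloor$. Let $B_k$ be the event that some particle alive at
time $kd_n$ has a subtree that is alive at time $(k+1)d_n$ but contains no mark.

\begin{lemma}\label{l:thin}
We have $I(\bigcup_{k\ge0}B_k)\to0$ as $\theta\to\infty$.
\end{lemma}

\begin{proof}
By \eqref{e:K}, $I(\bigcup_{k\ge k_0}B_k)\le\vp(x)v_{k_0\eps}(\infty)$, which is small
for large $k_0$. So it suffices to treat a fixed $k$. Let $q=\theta^{1/\alpha}$ and
\[
g=V_{d_n}w_{\theta/m_n}\approx v_\eps(q),\qquad \beta=\PP_\cdot(N_{d_n}>0,\ M=0).
\]
These are the probabilities of two disjoint events. Let $C$ be the event that there is a
mark above height $(k+1)d_n$. Let $\mathcal F$ be the $\sigma$-field of the process up to
time $kd_n$. With products over the positions at that time, put
$\Pi=\prod(1-g)=\PP_x(C^c\mid\mathcal F)$. Since $1-g-\beta\le(1-g)(1-\beta)$,
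\[
\PP_x(B_k\setminus C\mid\mathcal F)=\Pi-\prod(1-g-\beta)\ge\Pi\,\PP_x(B_k\mid\mathcal F).
\]
For $\eta\in(0,1)$ it follows that
$\PP_x(B_k)\le\eta^{-1}\PP_x(B_k\setminus C)+\PP_x(\Pi<\eta)$.

Both $B_k$ and $C$ imply survival to time $(k+1)d_n$. So \eqref{e:K} and (G2) give
\[
I(B_k\setminus C)\le\vp(x)\big(v_{(k+1)\eps}(\infty)-v_{(k+1)\eps}(q)\big),
\]
which tends to zero as $\theta\to\infty$. Since $1-g\ge e^{-2g}$ when $g\le\frac12$,
Markov's inequality gives
\[
\PP_x(\Pi<\eta)\le\psi_{kd_n}\Big[\frac{2g}{\log(1/\eta)}+4\big(g-\tfrac14\big)^+\Big](x).
\]
By \eqref{e:trunc}, $(g-\frac14)^+\approx0$. Hence
$I(\Pi<\eta)\le2\vp(x)v_\eps(\infty)/\log(1/\eta)$ for every $\theta$. Let
$\theta\to\infty$ and then $\eta\to0$.
\end{proof}

We now approximate the height function by means of the marks. Put $\sigma_0=0$,
$\sigma_{M+1}=\tau$ and $\hat\tau=(M+1)/\theta$. Let $\hat H$ take the value
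$H_{\sigma_i}$ at time $i/\theta$ for $0\le i\le M+1$, be linear in between, and vanish
after $\hat\tau$. For $\eta\in(0,\eps)$ and $\theta\ge1/\eta$, set
\[
\omega=\max_{0\le i\le M}\Big(H_{\sigma_i}\vee H_{\sigma_{i+1}}
-\inf_{[\sigma_i,\sigma_{i+1}]}H\Big)+\sup_{|s-s'|\le2\eta}|\hat H_s-\hat H_{s'}|.
\]
The objects $\hat\tau$, $\hat H$ and $\omega$ are continuous functions of $\bm$, and
$\hat H$ and $\omega$ vanish when $M=0$. We apply these definitions to $(\tau_n,H^n)$ and
under $\bN$.

Suppose that no $B_k$ occurs. We claim that
\[
H^n_s\le H^n_{\sigma_i}\vee H^n_{\sigma_{i+1}}+2\eps\qquad
\text{for }s\in[\sigma_i,\sigma_{i+1}].
\]
This is clear if $nH^n_s<d_n$. Otherwise choose $k$ with
$(k+1)d_n\le nH^n_s<(k+2)d_n$. The subtree of the ancestor at height $kd_n$ of the point
visited at time $s$ contains a mark. It is explored during an interval that contains $s$,
so this interval contains $\sigma_i$ or $\sigma_{i+1}$. The claim follows. If in addition
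$|\sigma_i-i/\theta|\le\eta$ for all $i\le M+1$, we obtain
\begin{equation}\label{e:approx}
|\tau_n-\hat\tau_n|\le\eta,\qquad\|H^n-\hat H^n\|\le2\eps+\omega .
\end{equation}

Let $F(\tau,H)$ be bounded, measurable and Lipschitz for $|\tau-\tau'|+\|H-H'\|$, and
suppose that it vanishes when $\sup H\le r$, for some $r>0$. Since
$\sup\hat H^n\le\sup H^n$, only the event $\{\sup H^n>r\}$ contributes to
$F(\tau_n,H^n)-F(\hat\tau_n,\hat H^n)$. By \eqref{e:K}, $I(\sup H^n>r)<\infty$. Within
this event there are three exceptional events. For each of them, $I$ tends to zero when
$\theta\to\infty$ and then $\eta\to0$.
\begin{itemize}
\item For $\bigcup_kB_k$, this is Lemma \ref{l:thin}.
\item For $\{\max_i|\sigma_i-i/\theta|>\eta\}$, use \eqref{e:tail} to restrict to bounded
$\tau_n$. Then condition on the tree and use the law of large numbers for the Poisson
process.
\item For $\{\omega\ge\eps\}$, Proposition \ref{p:marks} gives the bound
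$\vp(x)\bN(\omega\ge\eps)$. This tends to zero because $H$ is uniformly continuous and the
event is contained in $\{\sup H\ge\eps/2\}$, which has finite measure.
\end{itemize}
Using \eqref{e:approx} and then letting $\eps\to0$, we find that
\[
\lim_{\theta\to\infty}\limsup_n\lambda_n^{-1}
\EE_x\big|F(\tau_n,H^n)-F(\hat\tau_n,\hat H^n)\big|=0 .
\]
By Proposition \ref{p:marks},
$\lambda_n^{-1}\EE_x[F(\hat\tau_n,\hat H^n)]\to\vp(x)\bN[F(\hat\tau,\hat H)]$. As
$\theta\to\infty$, this limit tends to $\vp(x)\bN[F(\tau,H)]$ by dominated convergence.
Thus
\[
\lambda_n^{-1}\EE_x[F(\tau_n,H^n)]\to\vp(x)\bN[F(\tau,H)].
\]
Since $\{N_n>0\}=\{\sup H^n>1\}$ and $\bN(\sup H=1)=0$, statement (b) follows. This
proves Theorem \ref{t:stable}(ii). \qed

\subsection{Proof of Theorem \ref{t:stable}(iii)}\label{s:mix}

Assume that $\av{\Delta_t}=o(\lambda_t)$. We say that $g_n\to c$ \emph{in mean} if
$\av{|g_n-c\lambda_n\vp|}=o(\lambda_n)$. Below, $t_n$ denotes integers with
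$t_n/n\to t>0$.

\subsubsection*{Step 1. Estimates in mean.}

We have $V_{t_n}[c\lambda_n\vp]\le c\lambda_n\vp$. So Proposition \ref{p:good},
\eqref{e:trunc} and dominated convergence give
\begin{equation}\label{e:Vmean}
V_{t_n}[c\lambda_n\vp]\to v_t(c)\quad\text{in mean}.
\end{equation}
Let $a(k)=\av{u_k}$, which decreases to zero by Proposition \ref{p:length}. For integers
$k,s,r$ we have $u_{k+s}\le\psi_su_k\le a(k)\vp+\Delta_s$. Hence, by \eqref{e:lip},
\begin{equation}\label{e:u}
u_{k+s+r}\le V_r[a(k)\vp]+\psi_r\Delta_s .
\end{equation}

Choose an integer $j$ with $v_j(1)<2^{-1/(\alpha-1)}$. If $n$ is a large integer and
$a(k)\le\lambda_n$, then \eqref{e:u} with $s=n$ and $r=jn$ gives
\[
a(k+(j+1)n)\le(v_j(1)+o(1))\lambda_n\le\lambda_{2n}.
\]
Start from $k_0$ and a large $n_0$ with $a(k_0)\le\lambda_{n_0}$, and iterate. We get
$a(k_0+(j+1)2^in_0)\le\lambda_{2^in_0}$ for all $i$, and so $a(k)=O(\lambda_k)$.

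Now use \eqref{e:u} with $k=s=\lfloor\eps n\rfloor$ and $r=t_n-2k$. Since
$a(k)=O(\lambda_n)$, \eqref{e:Vmean} gives
$\av{(u_{t_n}-v_{t-2\eps}(\infty)\lambda_n\vp)^+}=o(\lambda_n)$. In the other direction,
$u_{t_n}\ge V_{t_n}[c\lambda_n\vp]$ for every $c$. Therefore
\begin{equation}\label{e:umean}
u_{t_n}\to v_t(\infty)\quad\text{in mean}.
\end{equation}

Finally, \eqref{e:w1} bounds $w_{\theta/m_n}$ by
$u_{\lfloor n\rfloor}+\theta m_n^{-1}\sum_{i<n}\psi_i\ell$. By \eqref{e:umean} and
\eqref{e:erg}, this bound converges in mean. So the functions $w_{\theta/m_n}/\lambda_n$
are uniformly integrable, and
\begin{equation}\label{e:wmean}
w_{\theta/m_n}\to\theta^{1/\alpha}\quad\text{in mean}.
\end{equation}

\subsubsection*{Step 2. Passing to a fixed point.}

Let $x$ satisfy $\Delta_t(x)=o(\lambda_t)$. Define $\Delta^\vp_r(x)$ like $\Delta_r(x)$,
but with the supremum over $0\le g\le\vp$. Cut $g$ at a level $K$, and use
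$\psi_r(\vp-K)^+=\vp-\psi_r[\vp\wedge K]$. This gives
\begin{equation}\label{e:TV}
\Delta_r^\vp(x)\le2K\Delta_r(x)+2\vp(x)\av{(\vp-K)^+},
\end{equation}
so $\Delta^\vp_r(x)\to0$. It follows that
\begin{equation}\label{e:transfer}
0\le g_n\le1\text{ and }g_n\to c\text{ in mean}\quad\Longrightarrow\quad
\psi_{t_n}|g_n-c\lambda_n\vp|(x)=o(\lambda_n).
\end{equation}
Indeed, $|g_n-c\lambda_n\vp|$ is at most the sum of $|g_n-(c\lambda_n\vp\wedge1)|$ and
$(c\lambda_n\vp-1)^+$. Both have integral $o(\lambda_n)$. The first is bounded by $1$, so
we may use $\Delta_{t_n}(x)$. The second is bounded by $c\lambda_n\vp$, so we may use
$\Delta^\vp_{t_n}(x)$.

Next, fix an integer $r$ and let $g_n=V_{t_n-r}[c\lambda_n\vp]\le c\lambda_n\vp$. By
\eqref{e:A},
\[
V_{t_n}[c\lambda_n\vp](x)=V_rg_n(x)=\psi_rg_n(x)+o(\lambda_n).
\]
Also $|\psi_rg_n(x)-\av{g_n}\vp(x)|\le c\lambda_n\Delta^\vp_r(x)$. Using \eqref{e:Vmean}
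and letting $r\to\infty$, we obtain
\begin{equation}\label{e:Vx}
V_{t_n}[c\lambda_n\vp](x)/\lambda_n\to v_t(c)\vp(x).
\end{equation}
Together, \eqref{e:Vmean}, \eqref{e:transfer} and \eqref{e:Vx} say that
$V_{t_n}[c\lambda_n\vp]\approx v_t(c)$ at $x$. By \eqref{e:lip}, (G2) holds at $x$.

Let $d_n=\lfloor\delta n\rfloor$ and $w=w_{\theta/m_n}$. By \eqref{e:wmean},
\eqref{e:transfer}, \eqref{e:lip} and \eqref{e:Vx},
\[
V_{d_n}w(x)/\lambda_n\to v_\delta(\theta^{1/\alpha})\vp(x).
\]
Since $\psi_s1(x)\to\vp(x)$, (FIN) gives $\EE_x[L_{d_n}]\sim\delta n\vp(x)$. Letting
$\delta\to0$ in \eqref{e:w1} shows that $w(x)/\lambda_n\to\theta^{1/\alpha}\vp(x)$. With
\eqref{e:wmean} and \eqref{e:transfer}, this is (G1). So $x$ is good.

In the same way, \eqref{e:umean} gives
\[
u_{t_n}(x)/\lambda_n=V_{d_n}u_{t_n-d_n}(x)/\lambda_n\to
v_\delta(v_{t-\delta}(\infty))\vp(x)=v_t(\infty)\vp(x)
\]
for $\delta<t$. This is (a), and Section \ref{s:trees} now applies at $x$. \qed

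\section{Criteria and sharpness}\label{s:crit}

\subsection{Proof of Theorem \ref{t:crit}(i)}

The first statement implies the third by Theorem \ref{t:stable}. The third implies the
second, because it gives $\PP_x(L>zm_n)/\PP_x(L>m_n)\to z^{-1/\alpha}$ for $z\ge1$. By
the Tauberian theorem, the second implies the first once we find a function $\hat\rho$
with
\begin{equation}\label{e:ratio}
w_\kappa(x)\sim\hat\rho(\kappa)\vp(x)\qquad\text{for a.e.\ }x .
\end{equation}

By \eqref{e:TV}, the spine converges to $\pi$ in total variation from every point. It is
therefore irreducible and has a small set \cite[Theorem 5.2.2]{MT}. That is, there are an
integer $r\ge1$, a set $C$ of positive measure and a non-zero measure $\mu$ such that,
with $g_C=\vp\I_C$, the kernel $Q=\psi_r-g_C\otimes\mu$ is non-negative. Let
$G=\sum_{k\ge0}Q^k$. Iterating the identities $\vp=Q\vp+\mu(\vp)g_C$ and
$\tvp=\tvp Q+\av{g_C}\mu$ gives
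\[
Gg_C\le\vp/\mu(\vp),\qquad\mu G\le\tvp/\av{g_C}.
\]
In particular $\mu$ is finite and $\mu\ll\tvp$.

Let $\chi=G[\EE_\cdot L_r]$. Then $\mu(\chi)<\infty$ and
$\psi_r\chi\le\chi+\mu(\chi)g_C$. So $\{\chi<\infty\}$ is non-empty and absorbing for
$P^r$, and hence has full measure.

Set $\hat\rho=\mu(w_\kappa)/\mu(\vp)$. Then $\hat\rho\to0$ by Proposition
\ref{p:length}. Also $\kappa=o(\hat\rho)$, because $\EE_y[L]=\infty$ for every $y$. The
functions $w^k=\EE_\cdot[1-e^{-\kappa L_{kr}}]$ increase from $0$ to $w_\kappa$, and
\[
w^{k+1}\le\kappa\EE_\cdot[L_r]+\mu(w_\kappa)g_C+Qw^k .
\]
It follows that $w_\kappa\le\hat\rho\vp+\kappa\chi$. This is the upper bound in
\eqref{e:ratio}. Since $w_\kappa/\hat\rho$ and $\vp$ have the same $\mu$-integral, it
also shows that $w_\kappa/\hat\rho\to\vp$ in $L^1(\mu)$.

Every sequence $\kappa\to0$ thus has a subsequence along which this convergence holds
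$\mu$-a.e. Along such a subsequence, let $g=\vp\wedge\liminf w_\kappa/\hat\rho$. We have
\[
w_\kappa\ge V[w_\kappa\wedge\hat\rho\vp]\ge\psi[w_\kappa\wedge\hat\rho\vp]-A[\hat\rho\vp].
\]
So \eqref{e:A} and Fatou's lemma give $g\ge\psi g$ everywhere. Hence $g$ is a.e.\ a
multiple of $\vp$. The multiple is $1$, since $g=\vp$ $\mu$-a.e. For every $x$ we then
have $g(x)\ge\psi_kg(x)\to\vp(x)$. This is the lower bound in \eqref{e:ratio}. \qed

\subsection{Proof of Theorem \ref{t:crit}(ii)}

In continuous time we use the standard evolution equations \cite[Chapter 8]{HK}. For
$0\le g\le1$ they read
\[
V_tg=\psi_tg-\int_0^t\psi_s\sA[V_{t-s}g]\,ds,\qquad
w_\kappa=\psi_tw_\kappa+\int_0^t\psi_s\big[\kappa(1-w_\kappa)-\sA[w_\kappa]\big]ds .
\]
In discrete time, $\sA=A$, the integrals become sums, and $\ell_\kappa$ replaces
$1-w_\kappa$. In both cases, \eqref{e:UI} and Proposition \ref{p:length} give, for each
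integer $s$,
\begin{equation}\label{e:two}
\sup_xA_s[c\vp](x)/\vp(x)=o(c),\qquad\av{\sA[w_\kappa]}\sim\kappa .
\end{equation}

Let $\hat\rho=\av{w_\kappa}$. As before, $\hat\rho\to0$ and $\kappa=o(\hat\rho)$. Let
$\eps_s=\sup_x\Delta_s(x)/\vp(x)$ and $C_s=\|\EE_\cdot L_s\|<\infty$. By \eqref{e:w1},
\[
w_\kappa\le(\hat\rho+\eps_s\|w_\kappa\|)\vp+C_s\kappa .
\]
Taking $s$ with $\eps_s\|\vp\|\le\frac12$ shows that $\|w_\kappa\|=O(\hat\rho)$. Taking
$s$ larger gives the upper bound in \eqref{e:sandwich} below. That bound implies
$\av{w_\kappa\wedge\hat\rho\vp}\sim\hat\rho$. So, by \eqref{e:two}, uniformly on $E$,
\[
w_\kappa\ge\psi_s[w_\kappa\wedge\hat\rho\vp]-A_s[\hat\rho\vp]
\ge(1-\eps_s\|\vp\|-o(1))\hat\rho\vp .
\]
For each $\eta>0$ we therefore have a constant $C$ such that, for small $\kappa$,
\begin{equation}\label{e:sandwich}
(1-\eta)\hat\rho\vp\le w_\kappa\le(1+\eta)\hat\rho\vp+C\kappa .
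\end{equation}

Adding $C\kappa$ to a function of norm $O(\hat\rho)$ increases $\av{\sA[\cdot]}$ by at
most
\[
C\kappa\,\big\langle\gamma\,\mathcal E_\cdot\big[N\min(1,O(\hat\rho)N)\big]\big\rangle=o(\kappa).
\]
The function $c\mapsto\sum_icy_i-1+\prod_i(1-cy_i)$ vanishes to second order at $0$ and
has a non-increasing second derivative while all $cy_i\le1$. So $\Psi(c)/c^2$ is
non-increasing, and $\Psi((1\pm\eta)c)/\Psi(c)$ lies between $(1-\eta)^2$ and
$(1+\eta)^2$. Applying $\av{\sA[\cdot]}$ to \eqref{e:sandwich} and using \eqref{e:two},
we conclude that
\[
\Psi(\hat\rho(\kappa))\sim\kappa,\qquad
w_\kappa(x)\sim\hat\rho(\kappa)\vp(x)\quad\text{for every }x .
\]
The function $\hat\rho$ is continuous and strictly increasing, so $\Psi$ is asymptotic to
its inverse. Hence $\Psi$ is regularly varying with index $\alpha$ if and only if
$\hat\rho$ is regularly varying with index $1/\alpha$. By the Tauberian theorem this is
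(RV$_\alpha$). The last assertion follows from Theorem \ref{t:stable}(iii), since
$\Delta_t$ decays exponentially. \qed

\subsection{Proof of Proposition \ref{p:sharp}(ii)}

Let $E=[0,\infty)$ record the age of a particle, which grows at unit speed. Let
$\gamma(x)=2/(1+x)$. At a branching event there are no children or two children of age
zero, with equal probability. Then $\vp=1$, $\tvp(dx)=(1+x)^{-2}dx$ and $\Sigma=1$. The
mean semigroup is that of an age process which is reset to zero at rate $\gamma$. From
age $x$, it has no reset by time $t$ with probability
\[
S_t(x)=\frac{(1+x)^2}{(1+x+t)^2}.
\]

Since $\gamma$ is decreasing, two copies of this process can be coupled so that the
younger is reset whenever the older is. They agree from the first reset of the older one
onwards. Starting one copy from $x$ and the other from $\tvp$ gives
\[
\Delta_t(x)\le S_t(x)+\av{S_t}=S_t(x)+\frac1{1+t},\qquad\av{\Delta_t}\le\frac2{1+t}.
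\]
In particular Assumption \ref{A} holds.

The family tree is a critical binary Galton--Watson tree, so it has more than $n^2$
vertices with probability at least $c/n$, for some $c>0$. Given the family tree, the
lifetimes of the particles other than the first are independent, and each exceeds $2n$
with probability $(1+2n)^{-2}$. So, with probability at least $c'/n$, some lifetime
exceeds $2n$. On this event $N_n>0$, and $H^n$ rises by $2$ during a time $2n/m_n\to0$.

If (a) held at $x$, this event would have probability bounded away from zero under
$\PP_x(\cdot\mid N_n>0)$. Then (b) would fail, because $H$ is continuous. By Theorem
\ref{t:brown}(ii), all of (a)--(d) fail for a.e.\ $x$. \qed

\begin{thebibliography}{99}
\bibitem{Aldous} D.~Aldous. The continuum random tree III. \emph{Ann. Probab.} 21 (1993).
\bibitem{Berzunza} G.~Berzunza. On scaling limits of multitype Galton--Watson trees with
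possibly infinite variance. arXiv:1605.04810.
\bibitem{BGT} N.~H. Bingham, C.~M. Goldie and J.~L. Teugels. \emph{Regular Variation}.
Cambridge University Press, 1987.
\bibitem{CKM} N.~Cardona-Tob\'on, A.~E. Kyprianou and P.~Mart\'in-Ch\'avez. Critical
non-local spatial branching processes with infinite variance conditioned on survival.
arXiv:2507.17858.
\bibitem{CO} R.~V. Chacon and D.~S. Ornstein. A general ergodic theorem.
\emph{Illinois J. Math.} 4 (1960).
\bibitem{CKKM} G.~Conchon-Kerjan, D.~Kious and C.~Mailler. Scaling limit of critical
random trees in random environment. arXiv:2209.11130.
\bibitem{dR} L.~de Raph\'elis. Scaling limit of multitype Galton--Watson trees with
infinitely many types. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 53 (2017).
\bibitem{DLG02} T.~Duquesne and J.-F. Le Gall. Random trees, L\'evy processes and spatial
branching processes. \emph{Ast\'erisque} 281 (2002).
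\bibitem{DLG05} T.~Duquesne and J.-F. Le Gall. Probabilistic and fractal aspects of L\'evy
trees. \emph{Probab. Theory Related Fields} 131 (2005).
\bibitem{DW} T.~Duquesne and M.~Winkel. Hereditary tree growth and L\'evy forests.
\emph{Stochastic Process. Appl.} 129 (2019).
\bibitem{FR} F.~Foutel-Rodier. A moment approach for the convergence of spatial branching
processes to the Continuum Random Tree. arXiv:2412.16035.
\bibitem{HH} H.~Hering and F.~M. Hoppe. Critical branching diffusions: proper
normalization and conditioned limit. \emph{Ann. Inst. H. Poincar\'e Sect. B} 17 (1981).
\bibitem{HK} E.~Horton and A.~E. Kyprianou. \emph{Stochastic Neutron Transport and
Non-Local Branching Markov Processes}. Birkh\"auser, 2023.
\bibitem{HKMPR} E.~Horton, A.~E. Kyprianou, P.~Mart\'in-Ch\'avez, E.~Powell and V.~Rivero.
Stability of (sub)critical non-local spatial branching processes with and without
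immigration. arXiv:2407.05472.
\bibitem{HP} E.~Horton and E.~Powell. Convergence to the Brownian CRT for critical
branching Markov processes. arXiv:2601.05906.
\bibitem{Krengel} U.~Krengel. \emph{Ergodic Theorems}. De Gruyter, 1985.
\bibitem{Lohr} W.~L\"ohr. Equivalence of Gromov--Prohorov- and Gromov's
$\square_\lambda$-metric on the space of metric measure spaces.
\emph{Electron. Commun. Probab.} 18 (2013).
\bibitem{MT} S.~P. Meyn and R.~L. Tweedie. \emph{Markov Chains and Stochastic Stability}.
Springer, 1993.
\bibitem{Miermont} G.~Miermont. Invariance principles for spatial multitype Galton--Watson
trees. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 44 (2008).
\bibitem{Nummelin} E.~Nummelin. \emph{General Irreducible Markov Chains and Non-Negative
Operators}. Cambridge University Press, 1984.
\bibitem{Powell} E.~Powell. An invariance principle for branching diffusions in bounded
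domains. \emph{Probab. Theory Related Fields} 173 (2019).
\bibitem{Vatutin} V.~A. Vatutin. A new limit theorem for the critical Bellman--Harris
branching process. \emph{Math. USSR-Sb.} 37 (1980).
\end{thebibliography}

\end{document}
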